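# High-Density Limits of Branching Systems Below the Extinction Border, and the Fractional Heat Equation with Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of nonnegative solutions of $\partial_tu=-(-\Delta)^{\alpha/2}u-u^{1+\beta}$ in $\mathbb R^d$, $0<\alpha<2$, with rapidly decaying data, in the whole subcritical range $d<\alpha/\beta$. The relative error is uniform in space. The answer changes at $d=\alpha(1-\beta)/\beta$. Above this dimension the solutions approach a very singular self-similar solution, which we prove is unique. Below it they approach an explicit profile that remembers the initial datum, and the mass decays like $t^{-\alpha/(\beta(d+\alpha))}$, an exponent not predicted by scaling. At the border the mass decays like $t^{-1}(\log t)^{d/\alpha}$. The results extend to Lévy generators and absorption terms with the same asymptotics. They give the exact rate of local extinction of the $(d,\alpha,\beta)$-branching particle system and the initial density that offsets it. In the lowest dimensions, the high-density limit is a stationary branching system with immigration at a random stable rate.

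## 1. Introduction

The questions treated here come from the $(d,\alpha,\beta)$-branching particle system, so we first recall this model and what is known about its extinction. Particles in $\mathbb R^d$ follow independent symmetric $\alpha$-stable motions with generator $\Delta_\alpha=-(-\Delta)^{\alpha/2}$. At rate $V$, a particle is replaced by a random number of children with generating function $s+(1-s)^{1+\beta}/(1+\beta)$, where $0<\beta\le1$. By changing the units of time and space we may take $V=1+\beta$.

Let $N_t$ be the configuration at time $t$, and let $\lambda$ be Lebesgue measure. If $N_0$ is Poisson with intensity $H\lambda$, then for Borel $0\le f\le1$,
$$E\prod_{y\in N_t}(1-f(y))=e^{-HM(t)},\qquad M(t)=\int u_t(x)\,dx,\tag{1.1}$$
where
$$\partial_tu=\Delta_\alpha u-u^{1+\beta},\qquad u_0=f.\tag{1.2}$$

The system persists if $d>\alpha/\beta$ and dies out locally otherwise [15]. Bojdecki, Gorostiza and Talarczyk [4] had the idea of offsetting extinction by letting $H=H_T$ grow with the time horizon $T$. For $d<\alpha/\beta$ and $H_T\gg T^\nu$, where
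$$\nu=\frac1\beta-\frac d\alpha,$$
they obtained fluctuation limits for the occupation time.

Our first aim is to apply this idea to the state $N_T$ itself. Which density keeps a bounded set occupied with probability bounded away from $0$ and $1$, and what does the population then look like? By (1.1), the density must be of order $1/M(T)$. The scaling that describes the large clumps of the system [11] suggests $T^\nu$. For $\alpha<2$ this guess turns out to be wrong in low dimensions.

Our second aim is to settle the large-time behaviour of (1.2). For $\alpha=2$ this is classical [6, 12, 14]: if $d<2/\beta$, solutions with rapidly decaying data approach the very singular solution of Brezis, Peletier and Terman. Applications to branching Brownian motion are in [5, 18], and recent local survival theorems for lattice walks are in [1, 10]. For $\alpha<2$, the closest earlier results are these.

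- Fino and Karch [13] proved that $M(t)\to0$ exactly when $d\le\alpha/\beta$.
- Hayashi, Kaikina and Naumkin [16] obtained the asymptotics for $\beta=\alpha/d$, and self-similar asymptotics for $\beta$ slightly below $\alpha/d$.
- Chen, Véron and Wang [9] studied the solutions with data $k\delta_0$ as $k\to\infty$. The limit is a minimal very singular solution if $\alpha/(d+\alpha)<\beta<\alpha/d$, and it is constant in space if $\beta<\alpha/(d+\alpha)$. See also [8]. Hughes [17] connected this threshold with positivity of the density of the superprocess.

Thus the classical picture cannot hold throughout the subcritical range. To our knowledge, neither the profile nor the decay rate of the mass was known for $\beta\le\alpha/(d+\alpha)$, and convergence to a self-similar solution was known only near $\beta=\alpha/d$. We treat all $0<\beta<\alpha/d$. In terms of dimension, the threshold is $d=\alpha(1-\beta)/\beta$.

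The high-density picture explains what happens below the threshold. At density $1/M(T)$, the surviving families nearest to the origin are huge and lie at distances far beyond $T^{1/\alpha}$. They reach the origin only by single long jumps, so they act as a source of immigrants. In the equation, this appears as a tail $n|x|^{-d-\alpha}$ whose coefficient $n$ grows at a rate proportional to the mass. The proofs turn this feedback into explicit barriers. Barriers with algebraic tails were used in a similar way for the fractional Fisher–KPP equation in [7]. We also use two standard devices: the concavity argument for uniqueness, and truncation of large jumps.

Throughout, $0<\alpha<2$ and
$$m=d+\alpha,\qquad\gamma=\beta m,\qquad G(x)=(1+|x|^2)^{-m/2}.$$
The Lévy density of $\Delta_\alpha$ is $c_*|z|^{-m}$, its transition density is $p_t$, and $\kappa_d$ is the volume of the unit ball. We put $\|g\|_G=\sup|g|/G$, and $\tau(g)=\lim_{|x|\to\infty}|x|^mg(x)$ when this limit exists. We write $u_t\approx w_t$ if $\sup_x|u_t(x)/w_t(x)-1|\to0$ as $t\to\infty$. Convergence of finite-dimensional distributions, with the vague topology on configurations, is denoted by $\Rightarrow_f$. The letters $c,C,C_1,\dots$ stand for positive constants that may change.

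## 2. Results

We allow a more general motion and absorption, and any $\beta>0$.

**(H1)** $\mathcal A$ generates a symmetric Lévy process in $\mathbb R^d$ with semigroup $\mathcal T_t$. Outside some ball, its Lévy measure has a density $J$ with $J(z)\sim c_*|z|^{-m}$ as $|z|\to\infty$.

**(H2)** $\psi$ is convex on $[0,\infty)$, $\psi(0)=0$, and $\psi(v)\sim v^{1+\beta}$ as $v\to0$.

For example, (H1) covers $\Delta+\Delta_\alpha$ and compound Poisson generators. A *datum* is a bounded Borel function $f\ge0$ that is not a.e. zero. Let $u_t=S_tf$ be the unique bounded nonnegative solution of
$$u_t=\mathcal T_tf-\int_0^t\mathcal T_{t-s}\psi(u_s)\,ds,\tag{2.1}$$
and let $M(t)=\int u_t$. We call (1.2) the *pure equation*.

We first introduce the profile that appears above the threshold. Its existence is due to [9], and the proof below yields it again.

**Proposition 2.1.** *Let $\alpha(1-\beta)/\beta<d<\alpha/\beta$. There is exactly one datum $F$ with $F(y)=o(|y|^{-\alpha/\beta})$ such that*
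$$U_t(x)=t^{-1/\beta}F(t^{-1/\alpha}x)$$
*solves the pure equation for $t>0$. It satisfies $cG\le F\le CG$. Moreover, for every datum $f(x)=o(|x|^{-\alpha/\beta})$, the solution of the pure equation satisfies $t^{1/\beta}\|u_t-U_t\|_\infty\to0$.*

For the main theorem, put $I=\int(1+|y|^\gamma)^{-1/\beta}dy$.

**Theorem 2.2.** *Assume (H1) and (H2), and let $f$ be a datum with $\|f\|_G<\infty$.*

*(a) Let $d<\alpha(1-\beta)/\beta$, and suppose that $\tau(f)$ exists. Then*
$$n(f):=\tau(f)+c_*\int_0^\infty M(t)\,dt$$
*is finite and positive, and*
$$u_t(x)\approx\Big(\beta t+\big(|x|^m/n(f)\big)^\beta\Big)^{-1/\beta},\qquad M(t)\sim I\,n(f)^{d/m}(\beta t)^{-\alpha/\gamma}.$$

*(b) Let $d=\alpha(1-\beta)/\beta$. Then*
$$u_t(x)\approx\Big(\beta t+\frac{|x|^\alpha}{c_*\kappa_d\log t}\Big)^{-1/\beta},\qquad M(t)\sim\frac{\kappa_d\,(c_*\kappa_d\log t)^{d/\alpha}}{\beta t}.$$

*(c) Let $\alpha(1-\beta)/\beta<d<\alpha/\beta$. Then $u_t\approx U_t$ and $M(t)\sim t^{-\nu}\int F$.*

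From now on, $B$ is a bounded Borel set with $\lambda(B)>0$.

**Remark 2.3.** (a) Consider a critical branching system with motion $\mathcal A$, branching rate $V$ and offspring generating function $g$. Suppose that $\psi(v)=V(g(1-v)-1+v)$, continued affinely beyond $v=1$, satisfies (H2). For $f=1_B$, the number $u_t(x)$ is the probability that a particle at $x$ has a descendant in $B$ at time $t$. Theorem 2.2 gives this probability uniformly in $x$. For a Poisson start with intensity $\lambda$, it gives the rate of local extinction, since $P(N_t(B)>0)\sim M(t)$.

(b) In case (a), no fixed initial configuration $(x_i)$ can offset extinction. If $\sum G(x_i)=\infty$, then $N_t(B)=\infty$ a.s. for each $t>0$, by Lemma 3.1 and the Borel–Cantelli lemma. If $\sum G(x_i)<\infty$, then $\sum u_t(x_i)\to0$ by dominated convergence. A density that depends on $T$ is therefore necessary.

We now turn to high-density limits. For $\theta>0$, let $(N^\theta_t)_{t\in\mathbb R}$ be the stationary system with immigration at rate $\theta$. Immigrants arrive at the points of a Poisson measure on $\mathbb R\times\mathbb R^d$ with intensity $\theta\,ds\,dx$, and each founds an independent family.

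**Theorem 2.4.** *Consider the $(d,\alpha,\beta)$-system with $V=1+\beta$ and initial Poisson intensity $H_T\lambda$. Let $T\to\infty$.*

*(a) Let $d<\alpha(1-\beta)/\beta$ and $H_T=(\beta T)^{\alpha/\gamma}/(Ic_*^{d/m})$. Then $N^\theta$ is locally finite, and*
$$(N_{T+t})_{t\in\mathbb R}\Rightarrow_f(N^\Theta_t)_{t\in\mathbb R},$$
*where $\Theta$ is an independent positive stable variable with $Ee^{-s\Theta}=\exp(-s^{d/m})$.*

*(b) Let $d=\alpha(1-\beta)/\beta$ and $H_T=\beta T/(\kappa_d(c_*\kappa_d\log T)^{d/\alpha})$. Then $P(N_T(B)=0)\to e^{-1}$, and*
$$P(N_T(B)\le T^z)\to\exp\{-(1-z)^{d/\alpha}\},\qquad0<z<1.$$

*(c) Let $\alpha(1-\beta)/\beta<d<\alpha/\beta$ and $H_T=T^\nu/\int F$. Then $P(N_T(B)=0)\to e^{-1}$. Conditionally on $N_T(B)>0$, the variables $T^{-\nu}N_T(B)$ are tight in $(0,\infty)$.*

**Remark 2.5.** An occupied set thus holds a tight number of particles in case (a), a random power of $T$ in case (b), and about $T^\nu$ in case (c). The density in (c) lies on the boundary of the range considered in [4]. In (a) and (b) it is of smaller order. The random exponent in (b) resembles the diffusive clustering found in [18] at $d=2/\beta$, but it occurs at a different dimension.

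## 3. Proofs

### General scheme

The three cases correspond to $\nu>1$, $\nu=1$ and $0<\nu<1$, or equivalently to $\gamma<\alpha$, $\gamma=\alpha$ and $\alpha<\gamma<\alpha m/d$. In the first two we trap $u$ between barriers with sharp constants. In the third, barriers give only the order of magnitude, and a contraction argument removes the constants.

For bounded $w\ge0$, write $\mathcal Rw=\partial_tw-\mathcal Aw+\psi(w)$. This is understood classically for the smooth barriers below, and otherwise in the integral sense of (2.1). Let $u$ be a solution and $\xi$ the Lévy process. The Feynman–Kac formula for $z=w-u$ reads
$$z_t(x)=E_x\Big[z_s(\xi_{t-s})e^{-Q_{t-s}}+\int_0^{t-s}(\mathcal Rw)_{t-r}(\xi_r)\,e^{-Q_r}\,dr\Big].\tag{3.1}$$
Here $Q_r=\int_0^rq_{t-r'}(\xi_{r'})\,dr'$, and $q=(\psi(w)-\psi(u))/(w-u)\ge0$ is bounded (take $q=0$ where $w=u$).

Hence supersolutions ($\mathcal Rw\ge0$) and subsolutions ($\mathcal Rw\le0$) preserve their initial order with $u$. By convexity, $\mathcal R(Kw)\ge K\mathcal Rw$ for $K\ge1$. We also have
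$$e^{-\int_0^t\|\psi(u_s)/u_s\|_\infty ds}\,\mathcal T_tf\le u_t\le\mathcal T_tf,\qquad S_t(f+g)\le S_tf+\|g\|_\infty\quad(g\ge0).\tag{3.2}$$
Comparison with the equation $y'=-\psi(y)$ gives
$$\limsup_{t\to\infty}\,(\beta t)^{1/\beta}\|u_t\|_\infty\le1.\tag{3.3}$$

We use the estimates $cG\le p_1\le CG$ and $|\nabla p_1|+|D^2p_1|\le CG$. The first is in [2]. The second follows from it and the identity $\nabla p_1^{(d)}(x)=-2\pi x\,p_1^{(d+2)}(x)$ between the radial densities in dimensions $d$ and $d+2$ [3].

Splitting a convolution into the regions $|y|\le|x|/2$, $|x-y|\le|x|/2$ and the remainder gives
$$\|g*h\|_G\le C\|g\|_G\|h\|_G,\qquad\tau(g*h)=\tau(g)\int h+\tau(h)\int g,\tag{3.4}$$
whenever the right-hand sides are defined and the norms are finite.

For large $r$, put $J_r=J1_{\{|z|>r\}}$ and $|J_r|=\int J_r$. Let $\mathcal T^r$ be the semigroup of the process with jumps larger than $r$ removed.

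The first lemma expresses the feedback between mass and tail.

**Lemma 3.1.** *Let $f$ be a datum with $\|f\|_G<\infty$. For each $t>0$ we have $c_tG\le u_t\le C_tG$. If $\tau(f)$ exists, then*
$$\tau(u_t)=\tau(f)+c_*\int_0^tM(s)\,ds.\tag{3.5}$$

*Proof.* Fix a large $r$. Then
$$\mathcal T_tg=e^{-t|J_r|}\sum_{k\ge0}\frac{t^k}{k!}\,\mathcal T^r_t(J_r^{*k}*g).$$
The truncated process has moments of all orders, and $G(x+z)\le CG(x)(1+|z|)^m$. So $\mathcal T_t^r$ is bounded for $\|\cdot\|_G$, locally uniformly in $t$, and it preserves $\tau$.

By (3.4), $\mathcal T_t$ is bounded in the same sense, and $\tau(\mathcal T_tg)=\tau(g)+c_*t\int g$. The term $k=2$ gives $\mathcal T_tf\ge c_tG$, because $J_r*J_r\ge cG$. The two-sided bound now follows from (3.2).

Since $\psi(u_s)\le CG^{1+\beta}$ for $s\le t$, we have $\tau(\psi(u_s))=0$. Dominated convergence in (2.1) yields
$$\tau(u_t)=\tau(f)+c_*t\int f-c_*\int_0^t(t-s)\int\psi(u_s)\,dx\,ds.$$
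This is (3.5), because $M(s)=\int f-\int_0^s\int\psi(u_{s'})\,dx\,ds'$. ∎

Define the rescaled generator by $\mathcal A_Lg(y)=L^\alpha[\mathcal A\,g(\cdot/L)](Ly)$. For $g\in C^2$, put $[g]=\|g\|_G+\|D^2g\|_G$.

**Lemma 3.2.** *We have $\|\Delta_\alpha g\|_G\le C[g]$ and $\|\mathcal A_Lg-\Delta_\alpha g\|_G\le\epsilon(L)[g]$, where $\epsilon(L)\to0$ as $L\to\infty$. If $[g]<\infty$, $\tau(g)$ exists and $\tau(|D^2g|)=0$, then $\tau(\Delta_\alpha g)=c_*\int g$.*

*Proof.* Write the jump parts of both operators with symmetric second differences, and fix $\eta\in(0,1]$. The Gaussian part and the jumps with $|z|\le\eta$ contribute at most $C(L^{\alpha-2}+\eta^{2-\alpha})[g]G$.

On $|z|>\eta$, the Lévy density of $\mathcal A_L$ is $L^mJ(Lz)=(1+o(1))c_*|z|^{-m}$, uniformly in $z$. By (3.4), these jumps contribute $O([g]G)$ to each operator and $o(1)[g]G$ to their difference. Let $L\to\infty$ and then $\eta\to0$.

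For the last statement take $\eta=1$. The small jumps contribute $o(|y|^{-m})$. The large jumps contribute $j*g-g\int j$, where $j=c_*|z|^{-m}1_{\{|z|>1\}}$. Now apply (3.4). ∎

Next come the self-similar barriers. Put
$$\Psi_t(x)=t^{-\nu}p_t(x)=t^{-1/\beta}p_1(t^{-1/\alpha}x).$$

**Lemma 3.3.** *There is $t_1>0$ with the following properties.*

*(i) If $\nu>0$, then $\mathcal R(\varepsilon\Psi)\le0$ for $t\ge t_1$ and all small $\varepsilon$.*

*(ii) If $0<\nu<1$, there are $K,\Lambda$ such that $W_t(x)=Kt^{-1/\beta}G(x/(\Lambda t^{1/\alpha}))$ satisfies $\mathcal RW\ge(1-\nu)W/(2t)$ for $t\ge t_1$.*

*For the pure equation, both statements hold for all $t>0$.*

*Proof.* By Lemma 3.2 and (H2), for large $t$,
$$\frac{t\,\mathcal R(\varepsilon\Psi)}{\varepsilon\Psi}\le-\nu+C\epsilon(t^{1/\alpha})+C\varepsilon^\beta.$$
This gives (i). For (ii), put $y=x/(\Lambda t^{1/\alpha})$. For large $t$,
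$$\frac{t\,\mathcal RW}{W}\ge1-\nu-\frac{m}{\alpha(1+|y|^2)}-C\Lambda^{-\alpha}+\frac12K^\beta G(y)^\beta.$$
Choose $\Lambda$ so that $C\Lambda^{-\alpha}\le(1-\nu)/4$. Outside some ball, the other negative term is also at most $(1-\nu)/4$ in absolute value. Choose $K$ so that the last term compensates for it inside that ball. The final assertion follows by scaling. ∎

By Lemmas 3.1 and 3.3, every datum with $\|f\|_G<\infty$ satisfies, for $t\ge t_1$,
$$u_t\ge c\Psi_t\quad\text{if }\nu>0,\qquad\qquad u_t\le C\Psi_t\quad\text{if }0<\nu<1.\tag{3.6}$$

We now construct the sharp barriers for $\gamma\le\alpha$. Fix $\varepsilon\in(0,1/2)$ and $\delta>0$ with $\delta^\gamma\le\varepsilon/4$. Put
$$\Phi(y)=\big(1+(\delta^2+|y|^2)^{\gamma/2}\big)^{-1/\beta},\qquad I_\delta=\int\Phi,\qquad k_\pm=(1\pm\varepsilon)c_*I_\delta.$$
Note that $I_\delta\to I$ as $\varepsilon\to0$. For either sign, let $a(t)$ and $n(t)$ be positive functions on $[s,\infty)$ with
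$$a'=\beta(1\mp\varepsilon),\qquad(n^{\alpha/m})'=\frac\alpha m\,k_\pm\,a^{-\alpha/\gamma}.\tag{3.7}$$
Define
$$L=(na^{1/\beta})^{1/m},\qquad w^\pm_t(x)=a^{-1/\beta}\Phi(x/L).$$
The second equation in (3.7) says that $n'/n=k_\pm L^{-\alpha}$. Since $\gamma<2$,
$$a+(|x|^m/n)^\beta\le(w^\pm)^{-\beta}\le(1+\delta^\gamma)a+(|x|^m/n)^\beta.\tag{3.8}$$

**Lemma 3.4.** *There is $K=K(\varepsilon)$ such that $w^+$ is a supersolution and $w^-$ is a subsolution on $[s,\infty)$, provided*
$$a(s)\ge K,\qquad n(s)^{\alpha/m}a(s)^{\alpha/\gamma-1}\ge K.\tag{3.9}$$

*Proof.* Both quantities in (3.9) are nondecreasing in time, and the second equals $L^\alpha/a$. Hence $a\ge K$, $L^\alpha/a\ge K$ and $L^\alpha\ge K^2$ on $[s,\infty)$.

Differentiation gives
$$y\cdot\nabla\Phi=m\big((1+e)\Phi^{1+\beta}-\Phi\big),\qquad e(y)=\delta^2(\delta^2+|y|^2)^{\gamma/2-1}\in[0,\varepsilon/4].$$
Since $w\le a^{-1/\beta}$, for large $K$ we have $\psi(w)=(1+\vartheta)w^{1+\beta}$ with $|\vartheta|\le\varepsilon/4$. Using $mL'/L=n'/n+a'/(\beta a)$ and $y=x/L$, we obtain
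$$\frac{L^\alpha\,\mathcal Rw^\pm}{w^\pm}=\Big\{k_\pm\big(1-(1+e)\Phi^\beta\big)-\frac{\mathcal A_L\Phi}{\Phi}\Big\}+\frac{L^\alpha}{a}\,\Phi^\beta\,\big[1+\vartheta-(1+e)(1\mp\varepsilon)\big].$$

The square bracket has sign $\pm$ and absolute value at least $\varepsilon/2$. By Lemma 3.2, the expression in braces is bounded, and it tends to $\pm\varepsilon c_*I_\delta$ as $|y|$ and $L$ both tend to infinity. So there is $R$ such that it has sign $\pm$ for $|y|\ge R$ and all large $K$. For $|y|\le R$, the second term dominates once $K$ is large. ∎

The barriers can be started in the following two ways.

**(S+)** By (3.3), choose $s$ with $u_s^{-\beta}\ge4K$. By Lemma 3.1, also $u_s^{-\beta}\ge c|x|^\gamma$. Take $a(s)=K$ and $n(s)$ large. Then (3.9) holds, and (3.8) gives $w_s^+\ge u_s$.

**(S−)** Suppose $s>0$ and $0<n(s)<\tau(u_s)$. By Lemma 3.1, $u_s\ge\min(c,n(s)|x|^{-m})$. Hence (3.8) gives $w^-_s\le u_s$ whenever $a(s)$ is large enough.

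The last lemma will control the tail uniformly in time.

**Lemma 3.5.** *Let $f$ be an integrable datum, let $0\le s<t$ and $\varepsilon,\eta\in(0,1)$, and put $r=\eta|x|$. If $r$ is large and $t\le r^\alpha$, then*
$$u_t(x)\le\sup_{|y-x|\le\varepsilon|x|}u_s(y)+Cr^{-m}\int_s^tM(s')\,ds'+C\|f\|_\infty\,(t/r^\alpha)^{\varepsilon/(2\eta\sqrt d)}.$$

*Proof.* Treat the jumps larger than $r$ as a bounded perturbation, and drop the negative terms:
$$u_t\le\mathcal T^r_{t-s}u_s+\int_s^t\mathcal T^r_{t-s'}(J_r*u_{s'})\,ds'.$$
Here $J_r*u_{s'}\le Cr^{-m}M(s')$, which gives the middle term.

Let $\zeta$ be one coordinate of the displacement of the truncated process at time $t-s$. By symmetry, for $\theta\ge0$,
$$\log Ee^{\pm\theta\zeta}\le Ct\,\theta^2e^{\theta r}r^{2-\alpha}\le Ctr^{-\alpha}e^{2\theta r}.$$
Take $e^{2\theta r}=r^\alpha/t$. By Markov's inequality, the displacement exceeds $\varepsilon|x|$ with probability at most $C(t/r^\alpha)^{\varepsilon/(2\eta\sqrt d)}$. This bounds $\mathcal T^r_{t-s}u_s(x)$ as required. ∎

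### Proof of Proposition 2.1

In this proof the equation is the pure one.

*Contraction.* Let $u,v$ be solutions on $[s,\infty)$, both lying between $k^{-1}\Psi$ and $k\Psi$. We claim that
$$\sup_x|u_t/v_t-1|\le C(s/t)^{\sigma},\qquad t\ge s,\tag{3.10}$$
where $C,\sigma>0$ depend only on $k,d,\alpha,\beta$.

Put $D(t)=\max(1,\sup_xu_t/v_t)\le k^2$. Fix $r\ge s$ and write $D=D(r)$. Then
$$\mathcal R(Dv)=(D^{1+\beta}-D)v^{1+\beta}\ge\beta(D-1)v^{1+\beta}.$$
In particular, $D(t)$ is nonincreasing. Apply (3.1) to $Dv-u$ on $[r,2r]$, where $q\le C/r$. This gives
$$Dv_{2r}-u_{2r}\ge c(D-1)\int_r^{2r}\mathcal T_{2r-t}\Psi_t^{1+\beta}\,dt\ge c'(D-1)\Psi_{2r}.$$
For the last inequality, scaling reduces to $r=1$. For $t\in[1,3/2]$ we have $\Psi_t^{1+\beta}\ge c1_{\{|x|\le1\}}$ and $\mathcal T_{2-t}1_{\{|x|\le1\}}\ge cG$.

It follows that $D(2r)-1\le(1-c'')(D(r)-1)$. Iterating, and exchanging $u$ and $v$, proves (3.10).

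*Existence.* Take a datum with $\|f\|_G<\infty$, and define
$$u^{(\varrho)}_t(x)=\varrho^{1/\beta}u_{\varrho t}(\varrho^{1/\alpha}x).$$
By (3.6), these solutions lie between $k^{-1}\Psi$ and $k\Psi$ for $t\ge1/\varrho$. By (3.10), they converge as $\varrho\to\infty$, uniformly on $[t_0,\infty)\times\mathbb R^d$ for each $t_0>0$.

The limit $U$ is a solution satisfying the same bounds. It is invariant under the rescaling, so it has the stated form with $cG\le F\le CG$. By (3.10), every solution $v$ that is comparable with $\Psi$ for large $t$ satisfies
$$v_t\approx U_t.\tag{3.11}$$
In particular, $U_{t+1}\approx U_t$.

*Attraction.* Let $f=o(|x|^{-\alpha/\beta})$. By the last observation, we may start the solution at time $1$, with $u_1=f$. Truncating $f$ and using (3.11) gives $u_t\ge(1-o(1))U_t$.

For the upper bound, put $g(y)=(1+|y|^2)^{-\alpha/(2\beta)}$ and $g_t(x)=t^{-1/\beta}g(t^{-1/\alpha}x)$. We have $\Delta_\alpha g\le CG$. Indeed, for large $|y|$, the jumps shorter than $|y|/2$ contribute $O(|y|^{-\alpha/\beta-\alpha})$, and the others contribute at most $C|y|^{-m}\int g$. Both are $O(|y|^{-m})$, since $\alpha/\beta>d$. Also,
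$$\frac1\beta g+\frac1\alpha\,y\cdot\nabla g=\frac{g}{\beta(1+|y|^2)}\le CG.$$
Hence $(\partial_t-\Delta_\alpha)g_t\ge-CW/t$. By Lemma 3.3(ii), for all small $\varepsilon>0$ and every $K_0\ge0$, the function
$$w_t=\big(1+K_0t^{-(1-\nu)/4}\big)W_t+\varepsilon g_t$$
is a supersolution. Choose $K_0$ so that $w_1\ge f$. Then $u_s\le2W_s+\varepsilon g_s$ for large $s$.

By Lemma 3.3, the solution started from $2W_s$ at time $s$ is comparable with $\Psi$, with constants independent of $s$ and $\varepsilon$. Take $s=\eta t$ with $0<\eta<1$. Then (3.2) and (3.10) give
$$\limsup_{t\to\infty}\,t^{1/\beta}\sup_x(u_t-U_t)\le C\eta^\sigma+\varepsilon\eta^{-1/\beta}.$$
Let $\varepsilon\to0$ and then $\eta\to0$.

*Uniqueness.* Apply the attraction result to any other admissible self-similar solution. Its rescaled distance from $U$ is constant in time, so it is zero. ∎

### Proof of Theorem 2.2

In each case the asymptotics of $M$ follow by integrating the profile, so we prove only the relation $\approx$.

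*Proof of part (a).* Here $\alpha/\gamma>1$, so (3.7) implies
$$0\le n(t)^{\alpha/m}-n(s)^{\alpha/m}\le Ca(s)^{1-\alpha/\gamma},\qquad t\ge s.\tag{3.12}$$
Start $w^+$ by (S+). Then
$$M(t)\le I_\delta\,n(t)^{d/m}a(t)^{-\alpha/\gamma}=O(t^{-\alpha/\gamma}).$$
Thus $0<n(f)<\infty$, and $\tau(u_s)\uparrow n(f)$ by (3.5).

For the lower bound, choose $s$ with $\tau(u_s)>(1-\varepsilon)n(f)$. Start $w^-$ by (S−), with $n(s)=(1-\varepsilon)n(f)$. Condition (3.9) holds when $a(s)$ is large. Since $n$ increases, (3.8) gives
$$u_t^{-\beta}\le(1+\varepsilon)a(t)+\Big(\frac{|x|^m}{(1-\varepsilon)n(f)}\Big)^\beta,\qquad a(t)\sim\beta(1+\varepsilon)t.\tag{3.13}$$

For the upper bound, we first show that
$$\limsup_{t\to\infty}\ \sup_x|x|^mu_t(x)\le n(f).\tag{3.14}$$
By (3.3), we may choose $\sigma>0$ so small that the region $|x|\le\sigma t^{1/\gamma}$ satisfies this bound.

Outside that region, apply Lemma 3.5 with $s$ fixed. Choose $\eta$ so that $(\alpha-\gamma)\varepsilon/(2\eta\sqrt d)>m$. There $t/r^\alpha\le C|x|^{\gamma-\alpha}$, so the last term of the lemma is $o(|x|^{-m})$. The upper limit over this region is therefore at most
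$$(1-\varepsilon)^{-m}\tau(u_s)+C\eta^{-m}\int_s^\infty M(s')\,ds'.$$
Letting $s\to\infty$ and then $\varepsilon\to0$ proves (3.14).

Now put $n_1=(1+\varepsilon)n(f)$ and $\theta=(1+\varepsilon)^{-\beta}$. By (3.3) and (3.14), for large $s$,
$$u_s^{-\beta}\ge\max\{\beta s/2,\ (|x|^m/n_1)^\beta\}\ge(1-\theta)\beta s/2+\theta(|x|^m/n_1)^\beta.$$
Start $w^+$ with $a(s)=(1-\theta)\beta s/4$ and $n(s)=(1+\varepsilon)n_1$. By (3.8), $w_s^+\ge u_s$. If $s$ is large, (3.9) holds, and (3.12) gives $n(t)\le(1+\varepsilon)^3n(f)$ for all $t\ge s$. Hence
$$u_t^{-\beta}\ge a(t)+\Big(\frac{|x|^m}{(1+\varepsilon)^3n(f)}\Big)^\beta,\qquad a(t)\sim\beta(1-\varepsilon)t.$$
Together with (3.13), this proves (a), since $\varepsilon$ is arbitrary.

*Proof of part (b).* Here $\gamma=\alpha$ and $\alpha/m=\beta$. Whatever its initial values, the solution of (3.7) satisfies
$$a(t)\sim\beta(1\mp\varepsilon)t,\qquad n(t)^\beta\sim\frac{1\pm\varepsilon}{1\mp\varepsilon}\,c_*I_\delta\log t.\tag{3.15}$$

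The upper barrier is started by (S+). For the lower barrier, we may truncate $f$ so that $\tau(f)=0$. Since $\nu=1$, (3.6) gives $M(t)\ge c/t$ for large $t$. By (3.5), $\tau(u_s)\to\infty$. We can therefore use (S−) with $n(s)^\beta=K$, and (3.9) holds.

Now combine (3.8) and (3.15), and let $\varepsilon\to0$. The constant is as stated, because
$$I=\int(1+|y|^\alpha)^{-1-d/\alpha}\,dy=\kappa_d.$$

*Proof of part (c).* For the pure equation this is (3.11). We reduce the general case to it.

By (3.6), $k^{-1}\Psi\le u\le k\Psi$ for $t\ge t_1$. Let $v^\pm$ solve the pure equation on $[1,\infty)$, with $v_1^\pm=k^{\pm1}p_1$. Given $\varepsilon>0$, use (3.11) to fix $\theta>1$ with $\sup|v_\theta^\pm/U_\theta-1|\le\varepsilon$.

Since $p_1(\cdot+h)\le e^{C|h|}p_1$, comparison gives $v_t^\pm(\cdot+h)\le e^{C|h|}v_t^\pm$. Let $\bar v^\pm$ be the spatial convolution of $v^\pm$ with a smooth probability density supported in $\{|x|\le\eta\}$. Then
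$$\bar v=(1+O(\eta))v,\qquad\partial_t\bar v=\Delta_\alpha\bar v-(1+O(\eta))\bar v^{1+\beta}.$$
On $[1,\theta]$ we also have $\bar v\ge c(\theta)G$ and $[\bar v]\le C(\eta,\theta)$. For $s\le t\le\theta s$, set
$$z^\pm_t(x)=s^{-1/\beta}e^{\pm C_1\eta t/s}\,\bar v^\pm_{t/s}(s^{-1/\alpha}x).$$
By Lemma 3.2 and (H2), as $s\to\infty$,
$$\pm\frac{s\,\mathcal Rz^\pm}{z^\pm}\ge C_1\eta-C\eta-o(1),$$
uniformly, with $C$ independent of $\eta$ and $C_1$.

Take $C_1$ large. For large $s$, the functions $z^\pm$ are then barriers, and they enclose $u$ at time $s$. At time $\theta s$, the self-similarity of $U$ gives
$$(1-\varepsilon)e^{-C_2\eta\theta}\le\frac{u_{\theta s}}{U_{\theta s}}\le(1+\varepsilon)e^{C_2\eta\theta}.$$
Let $s\to\infty$, then $\eta\to0$, and then $\varepsilon\to0$. ∎

### Proof of Theorem 2.4

*Proof of part (a).* Fix $t_1<\dots<t_k$ and nonnegative continuous functions $\varphi_1,\dots,\varphi_k$ with compact support, not all zero. Let $N^x$ be the family of one particle at $x$. For $s\le t_k$, put
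$$w_s(x)=1-E\exp\Big\{-\sum_{i:\,t_i\ge s}\langle N^x_{t_i-s},\varphi_i\rangle\Big\},\qquad\Gamma=\int_{-\infty}^{t_k}\int w_s\,dx\,ds.$$

As $s$ decreases, $w$ evolves by the pure equation. At each $t_i$ it is also modified on the support of $\varphi_i$, which does not affect $\tau$. Repeated use of (3.5) gives
$$\tau(w_{t_1})=c_*\int_{t_1}^{t_k}\int w_s\,dx\,ds.$$
Hence $n(w_{t_1})=c_*\Gamma$, which is finite by Theorem 2.2(a).

By the Poisson property,
$$E\exp\Big\{-\sum_i\langle N^\theta_{t_i},\varphi_i\rangle\Big\}=e^{-\theta\Gamma}.$$
When the $\varphi_i$ are multiplied by a factor decreasing to zero, $\Gamma\to0$ by dominated convergence. So $N^\theta$ is locally finite.

Finally, Theorem 2.2(a) and the choice of $H_T$ give
$$E\exp\Big\{-\sum_i\langle N_{T+t_i},\varphi_i\rangle\Big\}=\exp\Big\{-H_T\int S_{T+t_1}w_{t_1}\Big\}\longrightarrow\exp\{-\Gamma^{d/m}\}=Ee^{-\Theta\Gamma}.$$
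Convergence of the Laplace functionals proves (a).

*Proof of parts (b) and (c).* The limit $P(N_T(B)=0)\to e^{-1}$ follows from (1.1) and Theorem 2.2 with $f=1_B$.

The other statements require small data. For $0<\varepsilon\le1$, let $u$ have datum $(1-e^{-\varepsilon})1_B$ and mass $M_\varepsilon$. Then
$$Ee^{-\varepsilon N_T(B)}=e^{-H_TM_\varepsilon(T)}.$$
Put $\varrho=\varepsilon^{-1/\nu}$. The rescaled solution $u^{(\varrho)}$ has initial mass in $[\lambda(B)/2,\lambda(B)]$ and initial support in a fixed ball. Thus $\|u_s^{(\varrho)}\|_\infty^\beta\le Cs^{-d\beta/\alpha}$, which is integrable at $0$.

By (3.2), $C^{-1}p_1\le u^{(\varrho)}_1\le Cp_1$, uniformly in $\varepsilon$. Let $M^\pm$ be the masses of the solutions with data $C^{\pm1}p_1$. For $T\ge\varrho$, comparison gives
$$\varepsilon M^-(T/\varrho-1)\le M_\varepsilon(T)\le\varepsilon M^+(T/\varrho-1).\tag{3.16}$$

In case (b) we have $\nu=1$. Take $\varepsilon=T^{-z}$. By (3.16) and Theorem 2.2(b),
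$$Ee^{-T^{-z}N_T(B)}\to\exp\{-(1-z)^{d/\alpha}\}.$$
For any random variable $N\ge0$ and $\eta>0$,
$$Ee^{-T^{\eta-z}N}-e^{-T^\eta}\le P(N\le T^z)\le e^{T^{-\eta}}Ee^{-T^{-z-\eta}N}.$$
Letting $T\to\infty$ and then $\eta\to0$ proves (b).

In case (c), take $\varepsilon=\theta T^{-\nu}$ with $\theta>1$, so that $T/\varrho=\theta^{1/\nu}$. By (3.16),
$$\limsup_{T\to\infty}E\big[e^{-\theta T^{-\nu}N_T(B)};\,N_T(B)>0\big]\le\exp\Big\{-\frac{\theta M^-(\theta^{1/\nu}-1)}{\int F}\Big\}-e^{-1}.$$
By Theorem 2.2(c), the right-hand side tends to $0$ as $\theta\to\infty$. This gives tightness at $0$. Tightness at infinity follows from $EN_T(B)=H_T\lambda(B)$. ∎

## References

[1] T. Bai, X. Chen, S. Lin, Critical branching random walks on $\mathbb Z^2$: local survival probabilities and Yaglom limit theorems, arXiv:2609.15538.

[2] R. M. Blumenthal, R. K. Getoor, Some theorems on stable processes, *Trans. Amer. Math. Soc.* 95 (1960).

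[3] K. Bogdan, T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, *Comm. Math. Phys.* 271 (2007).

[4] T. Bojdecki, L. G. Gorostiza, A. Talarczyk, Self-similar stable processes arising from high-density limits of occupation times of particle systems, *Potential Anal.* 28 (2008).

[5] M. Bramson, J. T. Cox, A. Greven, Ergodicity of critical spatial branching processes in low dimensions, *Ann. Probab.* 21 (1993).

[6] H. Brezis, L. A. Peletier, D. Terman, A very singular solution of the heat equation with absorption, *Arch. Rational Mech. Anal.* 95 (1986).

[7] X. Cabré, A.-C. Coulon, J.-M. Roquejoffre, Propagation in Fisher–KPP type equations with fractional diffusion in periodic media, *C. R. Math. Acad. Sci. Paris* 350 (2012).

[8] H. Chen, L. Véron, Initial trace of positive solutions to fractional diffusion equations with absorption, *J. Funct. Anal.* 276 (2019).

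[9] H. Chen, L. Véron, Y. Wang, Fractional heat equations with subcritical absorption having a measure as initial data, *Nonlinear Anal.* 137 (2016).

[10] X. Chen, S. Lin, Yaglom theorem for critical branching random walk on $\mathbb Z^d$, arXiv:2512.24047.

[11] D. A. Dawson, K. Fleischmann, Strong clumping of critical space-time branching models in subcritical dimensions, *Stochastic Process. Appl.* 30 (1988).

[12] M. Escobedo, O. Kavian, H. Matano, Large time behavior of solutions of a dissipative semilinear heat equation, *Comm. Partial Differential Equations* 20 (1995).

[13] A. Fino, G. Karch, Decay of mass for nonlinear equation with fractional Laplacian, *Monatsh. Math.* 160 (2010).

[14] A. Gmira, L. Véron, Large time behaviour of the solutions of a semilinear parabolic equation in $\mathbb R^N$, *J. Differential Equations* 53 (1984).

[15] L. G. Gorostiza, A. Wakolbinger, Persistence criteria for a class of critical branching particle systems in continuous time, *Ann. Probab.* 19 (1991).

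[16] N. Hayashi, E. I. Kaikina, P. I. Naumkin, Asymptotics for fractional nonlinear heat equations, *J. London Math. Soc.* 72 (2005).

[17] T. Hughes, The density of the $(\alpha,d,\beta)$-superprocess and singular solutions to a fractional non-linear PDE, *Ann. Inst. H. Poincaré Probab. Statist.* 58 (2022).

[18] A. Klenke, Clustering and invariant measures for spatial branching models with infinite variance, *Ann. Probab.* 26 (1998).
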